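\documentclass{llncs}

\usepackage{amsmath}

\newcommand{\dist}{\mathrm{dist}}

\title{Lower Bounds for Routing Queries from Weighted Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Highway dimension is a graph parameter that accounts for the speed of modern
routing algorithms. In 2015, White proved that there are arbitrarily large
graphs of highway dimension $h$ and diameter $\Theta(D)$ on which the average
{\sc hub labeling} query takes $\Omega(h\log D)$ time, whichever labeling is
used. We give a short, self-contained proof of this theorem. Our graph is a
union of weighted cliques joined to one extra node. Each of its edges forces a
label entry, so the bound follows by counting edges. The same graph gives
White's $\Omega((h\log D)^2)$ query bound for {\sc contraction hierarchies},
and a variant gives his $\Omega(h^2)$ query bound for
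{\sc transit node routing}.
\end{abstract}

\section{Introduction}

Route planners answer many shortest path queries on one network, so they can
afford to preprocess it. Three of the most successful methods of this kind are
{\sc hub labeling} \cite{cohen,hl}, {\sc contraction hierarchies} \cite{ch},
and {\sc transit node routing} \cite{tnr}. To explain their speed, Abraham et
al.\ \cite{hd,hdnew} introduced \textit{highway dimension}, and bounded the
query times in terms of this parameter $h$ and the diameter $D$. For
{\sc hub labeling} their bound is $O(h\log D)$.

White \cite{white} showed that this bound is tight, and also gave lower bounds
for the other two methods. His proofs use a graph of Milosavljevi\'c
\cite{milo}, made of $h$ interconnected copies of the transitive closure of a
tree. They rest on three lemmas from \cite{milo} about that graph, and its edge
lengths must be perturbed and rescaled to obtain unique shortest paths and
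integer lengths. For {\sc hub labeling}, White sorts pairs of leaves by the
height of their lowest common ancestor, and then bounds how many pairs each of
four kinds of hub can serve. Later lower bounds include those of Rupp and Funke
\cite{rupp} for grid-like graphs, and those of Blum and Storandt \cite{bs20} on
search spaces in {\sc contraction hierarchies}.

\subsection{Our results}

We reprove White's {\sc hub labeling} theorem from two observations. First, an
edge that is the only shortest path between its endpoints forces one endpoint
into the label of the other. Second, a clique of highway dimension $h$ can
consist entirely of such edges and still have $h$ nodes at each of
$\Theta(\log D)$ distance scales. The whole proof is Lemmas~\ref{sp}
and~\ref{hd} and the edge count in Theorem~\ref{hl lb}. It works for all $h$,
$D$ and $n$, and it needs no perturbation and no outside result.

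Both observations have precedents. Feldmann, Fung, K\"onemann and Post
\cite{ffkp} noted that the complete graph on $\{1,\dots,n\}$ with lengths
$4^{\max(i,j)}$ has highway dimension $1$, and used it to show that treewidth is
not bounded in terms of highway dimension; see also Blum \cite{blum}. Our clique
is theirs with every node repeated $h$ times. We join the cliques in the shape
of a star, which is another known example of highway dimension $1$ \cite{hd}.
Charging an edge to a label entry is the simplest case of the counting bound of
Cohen et al.\ \cite{cohen}, and White applies it to a clique in his NP-hardness
reduction. Blum and Storandt \cite{bs22} use cliques to force large search
spaces in {\sc contraction hierarchies}, and use lengths exponential in the
larger rank to force large hierarchical labels. Our contribution is to show that
these ingredients suffice for White's theorem.

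We also obtain short proofs of his other two query bounds. His two results on
preprocessing, concerning NP-hardness and the number of shortcuts, are separate
from these and are not treated here.

Section 2 defines the graph and finds its highway dimension. Section 3 proves
the main theorem. Sections 4 and 5 treat {\sc contraction hierarchies} and
{\sc transit node routing}, and Section 6 concludes.

\section{Preliminaries}

Our graphs are undirected, with positive integer edge lengths and unique
shortest paths. The ball $B_r(v)$ is the set of nodes $u$ with $\dist(u,v)<r$.
The parameters $h$, $D$, $n$ are positive integers, and the constants in our
asymptotic notation do not depend on them. The \textit{average query} is taken
over all pairs $(s,t)\in V\times V$.

\subsection{Highway Dimension}

We use the definition under which White's theorems are stated. The
\textit{highway dimension} of a graph is the least $h$ with the following
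property: for every $r>0$ and every node $v$, some set of at most $h$ nodes
meets every shortest path of length at least $r$ that lies in $B_{4r}(v)$.

\subsection{Definition of $G_{h,k,N}$}

Let $h\geq 1$ and $k,N\geq 2$, and put $m=hk$. A \textit{block} is a complete
graph on $m$ nodes, with $h$ nodes on each of the \textit{levels}
$0,1,\dots,k-1$. The graph $G_{h,k,N}$ consists of $N$ disjoint blocks and one
more node $z$, the \textit{apex}, which has level $k$ and is adjacent to all
other nodes. Writing $\lambda(v)$ for the level of $v$, we give every edge
$u$--$v$ the length
\[
4^{\max(\lambda(u),\lambda(v))}.
\]

\subsection{Properties of $G_{h,k,N}$}

\begin{lemma}\label{sp}
Every edge of $G_{h,k,N}$ is the unique shortest path between its endpoints. If
$u$ and $v$ lie in different blocks, their unique shortest path is
$u$--$z$--$v$. Hence the diameter is $2\cdot 4^k$.
\end{lemma}

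\begin{proof}
In a $u$--$v$ path with two or more edges, the first edge has length at least
$4^{\lambda(u)}$ and the last has length at least $4^{\lambda(v)}$. The sum
exceeds $4^{\max(\lambda(u),\lambda(v))}$, which proves the first claim. The
second follows because every path between two blocks passes through $z$. \qed
\end{proof}

\begin{lemma}\label{hd}
The highway dimension of $G_{h,k,N}$ is exactly $h$.
\end{lemma}

\begin{proof}
Fix a ball $B=B_{4r}(v)$ with more than one node, and let $i$ be the integer
with $4^{i-1}<r\leq 4^i$. By Lemma~\ref{sp}, a shortest path that avoids the
apex has at most one edge, and so has length at most $4^{k-1}$.

If $i\geq k$, then $r>4^{k-1}$, so the apex meets every shortest path of length
at least $r$.

If $i<k$, then every other node of $B$ is at distance less than
$4^{i+1}\leq 4^k$ from $v$. Hence $B$ lies in one block, and all its nodes have
level at most $i$. A shortest path in $B$ of length at least $r$ is then an edge
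longer than $4^{i-1}$, so it has an endpoint on level $i$. The $h$ nodes on
level $i$ of the block meet all such paths.

For the lower bound, take $r=2$ and $v$ on level $0$. The ball $B_8(v)$ contains
levels $0$ and $1$ of the block of $v$. A perfect matching between these levels
consists of $h$ disjoint shortest paths of length $4$, so $h$ nodes are needed.
\qed
\end{proof}

Given $h$, $D$ and $n$, we set $k=\max(2,\lceil\log_4 D\rceil)$ and take
$N\geq\max(2,n)$. Then $D\leq 4^k\leq 16D$. Thus $G_{h,k,N}$ has highway
dimension $h$, diameter $\Theta(D)$ and at least $n$ nodes, and
$m\geq h\log_4 D$.

\section{Hub Labeling}

We recall the algorithm and then prove the main theorem.

\subsection{The algorithm}

A \textit{labeling} assigns to each node $v$ a set $L(v)\subseteq V$, stored
together with the distances from $v$ to its members. It must have the
\textit{cover property}: for all $s$ and $t$, some node of the shortest
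$s$--$t$ path belongs to both $L(s)$ and $L(t)$. A query scans the two labels
and returns the least value of $\dist(s,x)+\dist(x,t)$ over their common members
$x$. As in \cite{white}, its cost is $|L(s)|+|L(t)|$.

\subsection{Lower bounding the query time}

\begin{theorem}[White {\cite[Theorem 1]{white}}]\label{hl lb}
Given any $h$, $D$ and $n$, some graph with at least $n$ nodes, highway
dimension $h$ and diameter $\Theta(D)$ has average query time
$\Omega(h\log D)$ under every labeling.
\end{theorem}

\begin{proof}
Take $G_{h,k,N}=(V,E)$ and any labeling $L$. For each edge $u$--$v$,
Lemma~\ref{sp} and the cover property give $u\in L(v)$ or $v\in L(u)$. Different
edges give different label entries, so $\sum_v|L(v)|\geq|E|$. Every node has
degree at least $m$, so the average query costs
\[
\frac{2}{|V|}\sum_{v\in V}|L(v)|\;\geq\;\frac{2|E|}{|V|}\;\geq\;m
\;\geq\;h\log_4 D .
\]
This proves the theorem. \qed
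\end{proof}

The average is not driven by a few very long labels. The $j$ smallest labels in
a block have at least $\binom{j}{2}$ entries in total, by the same count, so the
$j$th smallest has size at least $(j-1)/2$. At least half of the labels in each
block therefore have size at least $(m-1)/4$. In particular, the theorem holds
even if a query pays only for the shorter of its two labels.

\section{Contraction Hierarchies}

The same graph serves for {\sc contraction hierarchies}, because a block is a
clique under every contraction order.

\subsection{The algorithm}

Preprocessing contracts the nodes in some order and produces a set $E^+$ of
shortcut edges. An $s$--$t$ query runs Dijkstra's algorithm from $s$ and from $t$
in the graph $(V,E\cup E^+)$. On settling a node, a search scans just the edges
that lead to nodes contracted later. As in \cite{white}, both searches run until
no nodes remain. The query time is at least the number of edges scanned.

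\subsection{Lower bounding the query time}

\begin{lemma}\label{scan}
If $j$ nodes in the block of $s$ are contracted after $s$, then the search from
$s$ scans at least $\binom{j+1}{2}$ edges.
\end{lemma}

\begin{proof}
These $j$ nodes are adjacent to $s$, so the search settles all of them. Together
with $s$ they form a clique, and each edge of this clique is scanned from its
earlier endpoint. \qed
\end{proof}

\begin{theorem}[White {\cite[Theorem 3]{white}}]\label{ch lb}
Given any $h$, $D$ and $n$, some graph with at least $n$ nodes, highway
dimension $h$ and diameter $\Theta(D)$ has average query time
$\Omega((h\log D)^2)$ under every contraction order.
\end{theorem}

\begin{proof}
Take $G_{h,k,N}$. As $s$ ranges over a block, the number $j$ in Lemma~\ref{scan}
takes each of the values $0,\dots,m-1$ once. So the average number of edges
scanned is at least
\[
\frac{N}{Nm+1}\sum_{j=0}^{m-1}\binom{j+1}{2}
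\;\geq\;\frac{1}{2m}\binom{m+1}{3}
\;=\;\frac{m^2-1}{12}\;\geq\;\frac{m^2}{16},
\]
where the last step uses $m\geq2$. Since $m\geq h\log_4 D$, we are done. \qed
\end{proof}

The bound persists if each search stops once its smallest key reaches the best
$s$--$t$ distance found so far. Indeed, at least half of all targets $t$ lie
outside the block of $s$, and for these the $j$ nodes of Lemma~\ref{scan} receive
keys at most $4^{k-1}<\dist(s,t)$.

\section{Transit Node Routing}

Here preprocessing selects a set $T$ of \textit{transit nodes} and, for each node
$v$, a set $A(v)\subseteq T$ of \textit{access nodes}. An $s$--$t$ query is
\textit{global} if
\[
\dist(s,t)=\dist(s,u)+\dist(u,v)+\dist(v,t)
\]
for some $u\in A(s)$ and $v\in A(t)$. A global query may be answered from stored
distances by trying all $|A(s)|\,|A(t)|$ such pairs. All queries not answered in
this way are passed to {\sc contraction hierarchies}. We assume
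$|T|\leq c\sqrt{|V|}$ for an arbitrary constant $c$. This is the model of
\cite{white}, where $c=1$. Some limit on $|T|$ is necessary, since $T=V$ and
$A(v)=\{v\}$ would give constant query time.

\subsection{Lower bounding the query time}

\begin{theorem}[White {\cite[Theorem 5]{white}}]\label{tnr lb}
Given any $h$, $D$ and $n$, some graph with at least $n$ nodes, highway
dimension $h$ and diameter $\Theta(D)$ has average query time $\Omega(h^2)$ in
this model, however the transit nodes, access nodes and contraction order are
chosen.
\end{theorem}

In $G_{h,k,N}$ the apex alone serves all queries between blocks, so we split it
into $h$ nodes. Let $M=4^k\geq16$. The graph $G'$ has $N$ blocks of each
\textit{type} $a=1,\dots,h$, and apexes $z_1,\dots,z_h$ joined to each other by
edges of length $M$. Each node in a block of type $a$ is joined to each $z_b$ by
an edge of length
\[
M \text{ if } b=a,\qquad M+1 \text{ if } b>a,\qquad M+2 \text{ if } b<a.
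\]
Call an edge \textit{long} if it has an apex as an endpoint.

\begin{lemma}\label{split}
Every edge of $G'$ is the unique shortest path between its endpoints. If $s$ and
$t$ lie in different blocks, of types $a\leq b$, their unique shortest path is
$s$--$z_b$--$t$. The graph $G'$ has diameter $\Theta(4^k)$ and highway dimension
$h$.
\end{lemma}

\begin{proof}
Edges within blocks are shorter than long edges, so for them the proof of
Lemma~\ref{sp} applies. Any other path between the endpoints of a long edge
either has two long edges, and thus length at least $2M>M+2$, or consists of
edges within a block followed by a long edge of the same length. This proves the
first claim.

A shortest $s$--$t$ path passes through some apex $z_d$, so by the first claim
it is $s$--$z_d$--$t$. Its length is at most $2M+1$ if $d=b$, and at least
$2M+2$ if $d>b$ or $d<b$. This proves the second claim, and shows that the
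diameter is $2M$ or $2M+1$.

Finally, a shortest path that avoids the apexes has at most one edge, and long
edges have length at least $4^k$. So the proof of Lemma~\ref{hd} applies, with
the set $\{z_1,\dots,z_h\}$ in place of the single apex. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{tnr lb}]
The case $h=1$ is trivial, so let $h\geq2$. Take $G'$ with $k$ as before. It has
$p=Nm$ nodes of each type, and $|V|=h(p+1)\leq2hp$. Choose $N\geq\max(2,n)$ so
large that $c\sqrt{|V|}\leq p/4$.

Call a node of a block \textit{ordinary} if it is not in $T$ and at least $h$
nodes of its block are contracted after it. The second condition holds for
$m-h\geq m/2$ nodes of each block, so each type has at least $p/4$ ordinary
nodes. Lemma~\ref{scan} holds in $G'$ with the same proof. Hence a query from an
ordinary node costs at least $h^2/2$ if it is passed to
{\sc contraction hierarchies}. Let $S$ be the set of ordinary nodes of type at
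most $h/2$, so that $|S|\geq\lfloor h/2\rfloor\,p/4\geq hp/12$.

Case 1: At least half of the nodes $s\in S$ have $|A(s)|\geq h/4$. A query
between two of these nodes costs at least $h^2/16$, whichever way it is answered.

Case 2: At least half of the nodes $s\in S$ have $|A(s)|<h/4$. For each such $s$,
at least $h/4$ types $b>h/2$ have $z_b\notin A(s)$. These types contain at least
$hp/16$ ordinary nodes $t$. For each of them the shortest path $s$--$z_b$--$t$
misses $A(s)$, because $s,t\notin T$. So the $s$--$t$ query is not global, and it
costs at least $h^2/2$.

In both cases at least $(hp/24)^2\geq|V|^2/48^2$ queries cost at least $h^2/16$
each. \qed
\end{proof}

\section{Conclusions and Future Work}

White's query bounds for {\sc hub labeling} and {\sc contraction hierarchies}
both follow from counting the edges of a clique with $h$ nodes at each distance
scale. His bound for {\sc transit node routing} follows after splitting the node
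that connects the cliques.

The theorems place no restriction on degrees, and our proofs use this freedom:
our graphs have average degree $\Theta(h\log D)$, while Milosavljevi\'c's have
average degree $O(h+\log D)$. The refined highway dimension of \cite{hdnew}
bounds the maximum degree, so our graphs, like those in \cite{white}, do not
give matching lower bounds for that parameter. It would be interesting to have
equally short arguments in that setting, and for the number of shortcuts created
by {\sc contraction hierarchies}.

\end{document}
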